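\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\Disc}{\operatorname{Disc}}

\begin{document}

\title[Subordination properties of stability preservers]
{Subordination properties of stability preservers and twisted root maps}
\author{Claude}
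\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a linear operator on polynomials in any number of variables
preserves stability if and only if it acts on each stable polynomial as a
weighted composition operator. The main step is a holomorphic form of the
Grace--Walsh--Szeg\H{o} theorem. For hyperbolic polynomials we obtain an analog
of the Hardy--Littlewood--P\'olya theorem: $Q$ is the image of $P$ under a
unital stability preserver, with values in holomorphic functions, exactly when
each critical value of $Q$ dominates the corresponding one of $P$. It follows
that every nondegenerate operator $T$ preserving monic hyperbolic polynomials
of degree $n$ enlarges each critical value by at least the factor $|T1|$, and
spreads the zeros by at least the factor $|T1|^{1/n}$ in the spectral order.
We also solve Borcea's problem on the description of majorization by
hyperbolicity preservers.
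\end{abstract}

\maketitle

\section*{Introduction}

The P\'olya--Schur theory asks two questions about a linear operator $T$ on
polynomials. The first is whether $T$ keeps the zeros in a given region. For
circular domains this was answered by Borcea and Br\"and\'en, in one and in
several variables \cite{BB1,BB2}. The second is how the zeros of $TP$ are
related to those of $P$. This is the subject of Borcea's study of
\emph{twisted root maps} $P\mapsto\calZ(TP)$, where $\calZ$ denotes the
unordered tuple of zeros \cite{B1}, and it is much less well understood.

Let $\calH_n$, $n\ge2$, be the set of monic \emph{hyperbolic} (real-rooted)
polynomials of degree $n$. For $P,Q\in\calH_n$ write $P\preccurlyeq Q$ if
$\calZ(P)$ is majorized by $\calZ(Q)$. This \emph{spectral order} means that
the zeros $x_j$ of $P$ and $y_j$ of $Q$ satisfy
\begin{equation}\label{maj}
\sum_j x_j=\sum_j y_j\quad\text{and}\quad
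\sum_j(x_j-c)_+\le\sum_j(y_j-c)_+\ \text{ for all }c\in\bR.
\end{equation}
By the Hardy--Littlewood--P\'olya theorem, \eqref{maj} holds exactly when a
doubly stochastic matrix maps $(y_j)$ to $(x_j)$; see \cite{MO}. Let $\calA_n$
be the monoid of linear operators on $\bC_n[x]$, the polynomials of degree at
most $n$, that map $\calH_n$ into itself. Let $\calA'$ consist of the
operators $\psi(D)$, where $D=d/dx$ and
\begin{equation}\label{LP}
\psi(x)=e^{-a^2x^2}\prod_k(1-\alpha_kx)e^{\alpha_kx},\qquad
a,\alpha_k\in\bR,\quad\sum_k\alpha_k^2<\infty.
\end{equation}

Borcea proved that $P\preccurlyeq TP$ for $T\in\calA'$ \cite{B1}. Later,
nondegenerate operators in $\calA_n$ were shown to preserve the spectral order
\cite{BB4} (see also \cite{B2}). For a general $T$ that theorem compares $TP$
with $TQ$, not with $P$. Comparisons of $TP$ with $P$ have concentrated on
differential operators, that is, on the finite free additive convolution
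\cite{MSS}. These operators increase the discriminant \cite{Gr} and satisfy
Stam and entropy power inequalities \cite{GSS}, and submodular bounds hold for
the largest zero \cite{LR}.

We treat all preservers at once. The first problem below is a version of
\cite[Problem~1]{B1}. The second is \cite[Problem~2(i),(ii)]{B1}, proposed
there as a step toward an analytic theory of majorization.

\begin{problem}\label{pb1}
Describe the images of a given polynomial under all preservers, and find the
quantities that preservers can only increase.
\end{problem}

\begin{problem}\label{pb2}
Let $\calB_n=\{T\in\calA_n\mid P\preccurlyeq TP\text{ for all }P\in\calH_n\}$.
Determine $\calB_n$ and compare it with $\calA'$. Is
$\calB_nP=\{Q\in\calH_n\mid P\preccurlyeq Q\}$ for every $P\in\calH_n$?
\end{problem}

Our starting point is the following classical result
\cite[Theorem 2.12]{COSW}. The \emph{polarization} of $P\in\bC_n[x]$ is the
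unique symmetric multiaffine polynomial $F$ in $n$ variables with
$F(x,\ldots,x)=P(x)$.

\begin{theorem}[Grace--Walsh--Szeg\H{o}]\label{GWS}
Let $F$ be the polarization of $P\in\bC_n[x]$, and let $C$ be an open or closed
disc or half-plane. For each $y\in C^n$ there is a point $\om\in C$ with
$F(y)=P(\om)$.
\end{theorem}

In \S1 we determine when $\om$ can be chosen as a holomorphic function of $y$
(Theorem~\ref{hol}). From this we derive our main result: for every stability
preserver $T$ and every stable polynomial $f$, in any number of variables,
\[
Tf=T1\cdot(f\circ\vf)
\]
for a holomorphic map $\vf$ into a product of half-planes
(Theorem~\ref{main}).

In \S2 we show that the order which preservers induce on $\calH_n$ is the
termwise domination of critical values (Theorem~\ref{order}). This order
implies the spectral order after centering, as well as a termwise form of the
monotonicity of the discriminant (Theorem~\ref{cons}).

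In \S3 we deduce an expansion theorem for all nondegenerate twisted root maps
(Theorem~\ref{exp}), which contains the results of Borcea and Gribinski quoted
above. We also show that finite free convolution preserves the new order
(Theorem~\ref{iso}). Problem~\ref{pb2} is solved in \S4, and \S5 lists some
questions that remain open.

\section{Holomorphic coincidence points and stability preservers}

Let $\bH$ be the open upper half-plane. A polynomial in $m$ variables is
\emph{stable} if it has no zeros in $\bH^m$. For a vector
$\kappa=(\kappa_1,\ldots,\kappa_m)$ of positive integers, let $\bC_\kappa[x]$
be the space of polynomials of degree at most $\kappa_j$ in $x_j$. Let
$\calO(\Omega)$ be the space of holomorphic functions on a domain
$\Omega\subseteq\bC^d$.

\begin{definition}\label{pres}
A linear map $T:\bC_\kappa[x]\to\calO(\Omega)$ is a \emph{stability preserver}
if $Tf$ has no zeros in $\Omega$ whenever $f$ is stable. It is \emph{unital}
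if $T1=1$.
\end{definition}

The convention in \cite{BB2} also allows $Tf\equiv0$. Every injective preserver
in that sense satisfies Definition~\ref{pres} with $\Omega$ a product of
half-planes. The simplest preservers are the weighted composition operators
$f\mapsto g\cdot(f\circ\vf)$, where $g$ has no zeros and $\vf:\Omega\to\bH^m$
is holomorphic. On a single polynomial, no preserver can do anything else.

\begin{theorem}\label{main}
For a linear map $T:\bC_\kappa[x]\to\calO(\Omega)$ the following conditions are
equivalent:
\begin{enumerate}
\item[(i)] $T$ is a stability preserver.
\item[(ii)] $T1$ has no zeros, and for every stable $f\in\bC_\kappa[x]$ there
is a holomorphic map $\vf:\Omega\to\bH^m$ such that
$Tf=T1\cdot(f\circ\vf)$.
\end{enumerate}
\end{theorem}

The map $\vf$ depends on $f$. It is easy to see that each value of $Tf/T1$ is
a value of $f$ on $\bH^m$: apply $T$ to $f-c$. Arguments of this kind are
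familiar from convolution theory \cite{Ru}. The content of the theorem is that
the preimage can be chosen holomorphically on all of $\Omega$. This rests on
the following supplement to Theorem~\ref{GWS}.

\begin{theorem}\label{hol}
Let $C$ be an open disc or half-plane, $n\ge2$, and let $F$ be the polarization
of a nonconstant $P\in\bC_n[x]$. There is a holomorphic function $\om:C^n\to C$
with
\[
F=P\circ\om\quad\text{and}\quad\om(x,\ldots,x)=x\ \text{ for }x\in C
\]
if and only if $P'$ has no zeros in $C$. In that case $\om$ is unique.
\end{theorem}

We need the existence part with parameters. The idea of symmetrizing two
variables at a time comes from the proofs of Theorem~\ref{GWS} by Ruelle and by
Borcea and Br\"and\'en (see \cite[\S2]{BB3}). Those proofs average the
polynomial. We average the points instead, along a level set of $F$.

\begin{lemma}\label{par}
Let $C$ be an open disc or half-plane. Let $P_u\in\bC_n[x]$ depend
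holomorphically on $u\in\Omega$, and let $F_u$ be its polarization. If $P_u'$
has no zeros in $C$ for any $u$, then there is a holomorphic function
$\om:C^n\times\Omega\to C$ such that $F_u(y)=P_u(\om(y,u))$ and
$\om(x,\ldots,x,u)=x$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. The derivative $\partial_jF_u$ is
the polarization of $P_u'/n$ in the other $n-1$ variables. By
Theorem~\ref{GWS} it has no zeros in $C^n$.

{\em Step 1: A holomorphic mean of two coordinates.} Let $j<k$. With $u$ and
the other coordinates fixed, write
\[
F_u=\alpha+\beta(y_j+y_k)+\gamma y_jy_k,\qquad\ell(t)=\beta+\gamma t.
\]
Then $\partial_jF_u=\ell(y_k)$ and $\partial_kF_u=\ell(y_j)$. The set
$\ell(C)$ is convex and omits $0$, so $\ell(y_k)/\ell(y_j)\notin(-\infty,0]$.
Using the principal square root, put
\begin{equation}\label{mean}
s=\left(\frac{\partial_jF_u}{\partial_kF_u}\right)^{1/2},\qquad
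\mu=\frac{sy_j+y_k}{1+s}.
\end{equation}
Both functions are holomorphic on $C^n\times\Omega$. Let $M_{jk}$ be the map
that replaces $y_j$ and $y_k$ by $\mu$. We claim that $M_{jk}$ preserves $F_u$
and maps $K^n$ into itself for every closed disc $K\subset C$.

If $\gamma=0$, then $s=1$ and $\mu=(y_j+y_k)/2$, so both claims are clear.
Suppose that $\gamma\ne0$. Since $\ell$ is affine and $\ell(y_k)=s^2\ell(y_j)$,
we have $\ell(\mu)=s\ell(y_j)$, and hence
$\ell(\mu)^2=\ell(y_j)\ell(y_k)$. The first claim now follows from the identity
\[
\gamma F_u=\ell(y_j)\ell(y_k)+\alpha\gamma-\beta^2.
\]
Let $y_j,y_k\in K$. Theorem~\ref{GWS} for two variables gives $\mu'\in K$ with
$\ell(\mu')^2=\ell(y_j)\ell(y_k)$, so $\ell(\mu')=\pm\ell(\mu)$. The disc
$\ell(K)$ omits $0$, and therefore lies in an open half-plane bounded by a line
through $0$. The point $\ell(\mu)$ lies in the same half-plane, being on the
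bisector of the angle between $\ell(y_j)$ and $\ell(y_k)$. Thus the sign is
positive and $\mu=\mu'\in K$.

{\em Step 2: Iteration.} Let $\Phi_u$ be the composition of all the $M_{jk}$ in
some fixed order. The iterates $\Phi_u^r(y)$ are holomorphic in $(y,u)$. They
are locally bounded, since each compact subset of $C$ lies in a closed disc
$K\subset C$. By Montel's theorem a subsequence converges to a holomorphic map
$\Psi(y,u)$. This map preserves $F_u$, fixes the diagonal pointwise, and sends
each $K^n$ into itself. It remains to show that all its coordinates are equal,
for their common value is then the required function $\om$.

Fix $u$ and a closed disc $K_0\subset C$. Let $\delta(y)$ be the Euclidean
distance from $y$ to the diagonal. On $K_0^n$ we have $s=1+O(|y_j-y_k|)$, so
by \eqref{mean}
\[
M_{jk}(y)=A_{jk}y+O(\delta(y)^2),
\]
where $A_{jk}$ replaces $y_j$ and $y_k$ by their arithmetic mean. The $A_{jk}$
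are orthogonal projections, and their common fixed space is the diagonal. Their
product can preserve the norm of a vector only if each factor fixes that
vector. So the product has norm $\theta<1$ on the orthogonal complement of the
diagonal, and
\[
\delta(\Phi_u(y))\le\theta\,\delta(y)+O(\delta(y)^2)\quad\text{on }K_0^n.
\]
If $K\subset K_0$ is a small enough disc, it follows that
$\delta(\Phi_u(y))\le\frac{1+\theta}2\,\delta(y)$ on the invariant set $K^n$.
Hence the coordinates of $\Psi(\cdot,u)$ agree on $K^n$. By the identity
theorem they agree on $C^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hol}]
If $P'$ has no zeros in $C$, then Lemma~\ref{par} gives $\om$. Near a point of
the diagonal, $\om$ must be a local inverse of $P$ composed with $F$, so it is
unique.

Conversely, suppose that $\om$ exists and that $P'(a)=0$ for some $a\in C$.
Then $P(a+t)=P(a)+ct^r+\cdots$ with $c\ne0$ and $2\le r\le n$. Let $\Lambda$
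be the differential of $\om$ at $(a,\ldots,a)$, and let $e_r$ be the $r$-th
elementary symmetric polynomial. Comparing the terms of order $r$ in
$F=P\circ\om$ gives $\binom nr^{-1}e_r(y)=\Lambda(y)^r$. This is impossible,
because the $r$-th power of a nonzero linear form is not multiaffine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (ii) implies (i). Assume (i). Then $T1$ has no zeros. We use two
standard facts \cite{Wa}. A partial derivative of a stable polynomial is stable
or identically zero. Polarizing a stable polynomial in any of its variables
gives a stable polynomial, by Theorem~\ref{GWS}.

Let $f$ be stable. Replace each $x_j$ by a block of $\kappa_j$ variables and
polarize. This gives a stable multiaffine polynomial $g$ in variables
$y_1,\ldots,y_N$, where $N=\sum_j\kappa_j$. For a multiaffine polynomial $h$ in
these variables, let $h^{\downarrow}\in\bC_\kappa[x]$ be obtained by setting
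the variables of the $j$-th block equal to $x_j$. Define
\[
L_z(h)=\frac{(Th^{\downarrow})(z)}{(T1)(z)},\qquad z\in\Omega.
\]
Then $L_z(1)=1$, $L_z(g)=(Tf/T1)(z)$, and $L_z(h)\ne0$ for every stable $h$.

{\em Step 1: There is a holomorphic map $\ze:\Omega\to\bH^N$ with
$L_z(g)=g(\ze(z))$.} Suppose that holomorphic functions
$\ze_1,\ldots,\ze_{j-1}:\Omega\to\bH$ have been found such that
$L_z(g_z)=L_z(g)$, where
\[
g_z=g(\ze_1(z),\ldots,\ze_{j-1}(z),y_j,\ldots,y_N).
\]
Write $g_z=a_z+y_jb_z$, with $a_z$ and $b_z$ independent of $y_j$. If
$\partial_jg\equiv0$, let $\ze_j$ be any constant in $\bH$. Otherwise
$\partial_jg$ is stable, so $b_z$ is stable for every $z$. We may then set
\[
\ze_j(z)=\frac{L_z(y_jb_z)}{L_z(b_z)},
\]
which is holomorphic. If $\Im w\le0$, then $(y_j-w)b_z$ is stable and
multiaffine, so $\ze_j(z)\ne w$. Hence $\ze_j(z)\in\bH$. In both cases
$L_z(a_z+\ze_j(z)b_z)=L_z(g_z)$, which completes the inductive step. After $N$
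steps the polynomial has become the constant $g(\ze(z))$.

{\em Step 2: Removing the polarization.} Split $\ze$ into blocks
$\ze^{(1)},\ldots,\ze^{(m)}$. Let $f_j$ denote $f$ polarized in
$x_{j+1},\ldots,x_m$ only, so that $f_0=g$ and $f_m=f$. Suppose that
holomorphic functions $\vf_1,\ldots,\vf_{j-1}:\Omega\to\bH$ satisfy
\[
Tf/T1=f_{j-1}(\vf_1,\ldots,\vf_{j-1},\ze^{(j)},\ldots,\ze^{(m)}).
\]
For $j=1$ this is Step~1. At a point $z$, the right-hand side is the value at
$\ze^{(j)}(z)$ of the polarization of
\[
P_z(t)=f_j\big(\vf_1(z),\ldots,\vf_{j-1}(z),t,
\ze^{(j+1)}(z),\ldots,\ze^{(m)}(z)\big).
\]
If $\partial_jf\equiv0$, let $\vf_j$ be any constant in $\bH$. Otherwise
$\partial_jf$ and its partial polarizations are stable, so $P_z'$ has no zeros
in $\bH$. We apply Lemma~\ref{par} and put $\vf_j(z)=\om(\ze^{(j)}(z),z)$. In
both cases $Tf/T1=P_z(\vf_j(z))$. After $m$ steps we obtain
$Tf/T1=f\circ\vf$.
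\end{proof}

\begin{remark}
Let $A_1,\ldots,A_m$ be positive semidefinite matrices with sum $I$. Their
mixed characteristic polynomial \cite{MSS2} is obtained by applying
$\prod_j(1-\partial_j)$ to $\det\big(\sum_jx_jA_j\big)$ and setting all the
variables equal to $z$. This operation is a unital stability preserver. So on
$\bH$ the mixed characteristic polynomial equals
$\det\big(\sum_j\vf_j(z)A_j\big)$ for some holomorphic $\vf_j:\bH\to\bH$.
\end{remark}

\begin{remark}
Theorem~\ref{main} resembles the subordination theorem of Voiculescu and Biane
for free convolution \cite{Vo,Bi}. That theorem concerns Cauchy transforms,
which correspond to logarithmic derivatives. Here it is the polynomial itself
that is subordinate.
\end{remark}

\section{A characterization of the order induced by preservers}

We now specialize to hyperbolic polynomials in one variable. From here on,
zeros are listed in decreasing order. We write $P^\circ$ for the translate of
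$P\in\calH_n$ whose zeros have sum $0$, and call $P$ \emph{centered} if
$P=P^\circ$.

\begin{definition}
Let $P\in\calH_n$ have zeros $x_1\ge\cdots\ge x_n$. Its \emph{critical values}
are the numbers
\[
v_k(P)=\max\{|P(x)|\mid x_{k+1}\le x\le x_k\},\qquad1\le k\le n-1.
\]
We write $P\sqsubseteq Q$ if $v_k(P)\le v_k(Q)$ for all $k$.
\end{definition}

The next result answers Problem~\ref{pb1} for hyperbolic polynomials. It has
the same form as the Hardy--Littlewood--P\'olya theorem, with unital preservers
in the role of doubly stochastic matrices.

\begin{theorem}\label{order}
For $P,Q\in\calH_n$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $P\sqsubseteq Q$.
\item[(ii)] $Q=P\circ\vf$ on $\bH$ for some holomorphic $\vf:\bH\to\bH$.
\item[(iii)] $Q=TP$ for some unital stability preserver
$T:\bC_n[x]\to\calO(\bH)$.
\end{enumerate}
\end{theorem}

In particular, a function on $\calH_n$ is nondecreasing under all unital
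preservers exactly when it is a nondecreasing function of the critical values.
Two such families of functions are given by the following theorem.

\begin{theorem}\label{cons}
Let $P,Q\in\calH_n$ have zeros $x_k$ and $y_k$, respectively. If
$P\sqsubseteq Q$, then
\begin{enumerate}
\item[(i)] $P^\circ\preccurlyeq Q^\circ$;
\item[(ii)] $\prod_{j\ne k}|x_k-x_j|\le\prod_{j\ne k}|y_k-y_j|$ for every $k$.
In particular, $\Disc P\le\Disc Q$.
\end{enumerate}
\end{theorem}

The proofs use the classical representation of hyperbolic polynomials by
conformal maps onto combs, which goes back to MacLane; see \cite[\S2]{EY}. Put
\[
U_P(z)=\sum_{j=1}^n\log(z-x_j),\qquad z\in\bH,
\]
where each logarithm has imaginary part in $(0,\pi)$. Since $\Im U_P'<0$, the
function $U_P$ is univalent. Its boundary values show that it maps $\bH$ onto
the \emph{comb}
\begin{equation}\label{comb}
\Gamma(P)=\{0<\Im w<n\pi\}\setminus
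\bigcup_{k=1}^{n-1}\{t+ik\pi\mid t\le\log v_k(P)\}.
\end{equation}
The $k$-th slit is empty if $v_k(P)=0$. Thus $P\sqsubseteq Q$ if and only if
$\Gamma(Q)\subseteq\Gamma(P)$.

\begin{lemma}\label{branch}
Let $P,Q\in\calH_n$. Suppose that $Q=\gamma\cdot(P\circ\vf)$ on $\bH$, where
$\gamma\in\bC$ and $\vf:\bH\to\bH$ is holomorphic. Then $\gamma>0$ and
$U_Q=\log\gamma+U_P\circ\vf$, with the real logarithm of $\gamma$.
\end{lemma}

\begin{proof}
The difference $U_Q-U_P\circ\vf$ is a constant $c$ with $e^c=\gamma$. The
function $\Im U_Q$ takes every value in $(0,n\pi)$, while $\Im U_P\circ\vf$
takes values only in this interval. Hence $\Im c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
If (i) holds, then $\vf=U_P^{-1}\circ U_Q$ is defined on $\bH$ and satisfies
(ii). If (ii) holds, then $U_Q=U_P\circ\vf$ by Lemma~\ref{branch}. So
$\Gamma(Q)\subseteq\Gamma(P)$, which is (i). Condition (ii) implies (iii) with
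$Tf=f\circ\vf$. Finally, (iii) implies (ii) by Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cons}]
All the conditions are invariant under translation, so we may assume that $P$
and $Q$ are centered. Let $\vf=U_P^{-1}\circ U_Q$. The function $\exp(U_P/n)$
extends holomorphically to a punctured neighborhood of $\infty$, where it
equals $z+O(1/z)$. The same is true for $Q$. Since $Q=P\circ\vf$, we have
$\vf(z)\to\infty$ as $z\to\infty$ in $\bH$. Inverting $\exp(U_P/n)$ near
$\infty$ therefore gives
\begin{equation}\label{inf}
\vf(z)=z+O(1/z)\quad\text{as }z\to\infty\text{ in }\bH.
\end{equation}
By the Julia--Wolff lemma, \eqref{inf} implies that $\Im\vf(z)\ge\Im z$.

(i) For $a\in\bR$ set $h_a(z)=\log(\vf(z)-a)-\log(z-a)$. This function is
holomorphic in $\bH$ and has bounded imaginary part. By \eqref{inf} it is
$O(z^{-2})$ at $\infty$. Cauchy's theorem gives
$\int_\bR h_a(t+i\ve)\,dt=0$ for every $\ve>0$. The limit
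\[
\xi_a(t)=\frac1\pi\lim_{\ve\downarrow0}\arg\big(\vf(t+i\ve)-a\big)\in[0,1]
\]
exists almost everywhere, by Fatou's theorem. Taking imaginary parts and using
dominated convergence, we obtain
\[
\int_\bR\big(\xi_a(t)-\mathbf 1_{(-\infty,a)}(t)\big)\,dt=0.
\]
For $c<a$ it follows that
\[
\int_c^\infty\xi_a\,dt=a-c+\int_{-\infty}^c(1-\xi_a)\,dt\ge a-c.
\]
Hence $\int_c^\infty\xi_a\,dt\ge(a-c)_+$ for all real $a$ and $c$. On the other
hand, the imaginary part of $U_Q=U_P\circ\vf$ gives
$\sum_j\xi_{x_j}(t)=\#\{j\mid y_j>t\}$ almost everywhere. Integrating over
$(c,\infty)$ yields \eqref{maj}.

(ii) We must show that $|P'(x_k)|\le|Q'(y_k)|$, and we may assume that $x_k$ is
a simple zero. The critical values of $P$ adjacent to $x_k$ are then positive.
So are the corresponding ones of $Q$, and $y_k$ is simple as well. Let
$z=y_k+i\ve$ with $\ve\downarrow0$. Then
\[
P(\vf(z))\to0\quad\text{and}\quad\Im U_P(\vf(z))\to(k-\tfrac12)\pi.
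\]
Near a zero of $P$ greater than $x_k$ we have $\Im U_P\le(k-1)\pi+o(1)$. Near a
smaller zero we have $\Im U_P\ge k\pi-o(1)$. Hence $\vf(z)\to x_k$. Since
$|\vf(z)-x_k|\ge\Im\vf(z)\ge\ve$, we conclude that
\[
|Q'(y_k)|=\lim_{\ve\downarrow0}\frac{|P(\vf(z))|}{\ve}\ge|P'(x_k)|.
\]
The product of these inequalities over $k$ is the inequality between the
discriminants.
\end{proof}

\section{Critical values and twisted root maps}

Call $T\in\calA_n$ \emph{degenerate} if $T(\calH_n)$ is contained in a line.
For $\rho\in\bR$ and $P=\prod_j(x-x_j)$ put $P_\rho=\prod_j(x-\rho x_j)$. The
main result of this section says that a nondegenerate operator expands every
hyperbolic polynomial at least as much as a certain dilation does.

\begin{theorem}\label{exp}
Let $T\in\calA_n$ be nondegenerate. Then $T1$ is a real constant, and there is
a real number $\rho$ with $\rho^n=T1$ such that
\[
P_\rho\sqsubseteq TP\quad\text{for all }P\in\calH_n.
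\]
If the symbol $G(z,w)=T[(x+w)^n](z)$ is stable, then one may take $\rho\ge0$.
\end{theorem}

Equality holds for the dilations $P\mapsto P_\rho$ themselves. Combining
Theorems~\ref{exp} and~\ref{cons} gives the following.

\begin{corollary}\label{all}
With $T$ and $\rho$ as in Theorem~\ref{exp}, every $P\in\calH_n$ satisfies
\[
(P^\circ)_\rho\preccurlyeq(TP)^\circ\quad\text{and}\quad
\Disc(TP)\ge|T1|^{n-1}\Disc P.
\]
In particular, the distance between the extreme zeros of $TP$ is at least
$|T1|^{1/n}$ times that for $P$. Moreover, $v_k(TP)\ge|T1|\,v_k(P)$ for all $k$
if $\rho\ge0$, and $v_k(TP)\ge|T1|\,v_{n-k}(P)$ for all $k$ if $\rho<0$.
\end{corollary}

We need the following part of the Borcea--Br\"and\'en classification
\cite[Theorem~2]{BB1}.

\begin{theorem}\label{BB}
Let $T:\bR_n[x]\to\bR[x]$ be a linear operator of rank at least $3$ that maps
each hyperbolic polynomial to a hyperbolic polynomial or to zero. Then one of
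the polynomials $T[(x+w)^n](z)$ and $T[(x-w)^n](z)$ is stable in $(z,w)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{exp}]
The set $\calH_n$ spans $\bR_n[x]$, and its differences span $\bR_{n-1}[x]$.
So $T$ is a real operator, and it maps $\bR_{n-1}[x]$ into itself. Every
hyperbolic polynomial of degree at most $n$ is a limit of real multiples of
elements of $\calH_n$. By Hurwitz' theorem and nondegeneracy, $T$ therefore
satisfies the hypotheses of Theorem~\ref{BB}.

If the second polynomial in that theorem is stable, compose $T$ on the right
with the reflection $f(x)\mapsto(-1)^nf(-x)$. This multiplies $T1$ by $(-1)^n$
and replaces $P$ by $P_{-1}$. It thus suffices to treat the case where $G$ is
stable and to find $\rho\ge0$.

{\em Step 1: $T1$ is constant.} This can also be read off from the description
of degrees in \cite{BB4}; we give a direct argument. Write
\[
G(z,w)=z^n+g_1(w)z^{n-1}+\cdots+g_n(w)=\prod_{j=1}^n(z-z_j(w)).
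\]
For $w\in\bH$ we have $\Im z_j(w)\le0$. The polynomial $g_1=-\sum_jz_j$ thus
has nonnegative imaginary part on $\bH$, so its degree is at most one. Hence
$\Im z_j(w)=O(|w|)$ as $w\to\infty$ in $\bH$. The polynomial
$q(w)=\sum_jz_j(w)^2$ then satisfies $\Re q(w)\ge-c|w|^2$ for some constant $c$
and all large $w\in\bH$. A polynomial of degree at least three violates this
bound along some ray in $\bH$, so $\deg q\le2$. Therefore
\[
\sum_j|z_j(w)|^2=\Re q(w)+2\sum_j(\Im z_j(w))^2=O(|w|^2),
\]
and $\deg g_j\le j$ for all $j$. The coefficient of $w^n$ in $G$ is $T1$, which
is thus a constant $\gamma$.

{\em Step 2: Subordination.} If $\gamma=0$, take $\rho=0$. All critical values
of $P_0=x^n$ vanish, so there is nothing to prove. Let $\gamma\ne0$ and fix
$z\in\bH$. We have $G(z,w)\ne0$ for $w\in\bH$ by stability. The same holds for
real $w$, because $T[(x+w)^n]\in\calH_n$. Hence
\[
G(z,w)=\gamma\prod_{j=1}^n(w+\om_j)\quad\text{with }\om_1,\ldots,\om_n\in\bH.
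\]
The polynomials $(x+w)^n$ span $\bC_n[x]$. So
$(Tf)(z)=\gamma F(\om_1,\ldots,\om_n)$ for every $f\in\bC_n[x]$, where $F$ is
the polarization of $f$. By Theorem~\ref{GWS}, $T$ is a stability preserver in
the sense of Definition~\ref{pres}.

Theorem~\ref{main} now gives $TP=\gamma\cdot(P\circ\vf)$, and $\gamma>0$ by
Lemma~\ref{branch}. With $\rho=\gamma^{1/n}$ this reads
$TP=P_\rho\circ(\rho\vf)$. Thus $P_\rho\sqsubseteq TP$ by Theorem~\ref{order}.
\end{proof}

The basic examples are the two classical compositions; see \cite{MSS}. Let
$R\in\calH_n$ have zeros $r_j$, and let $F$ be the polarization of $f$. The
\emph{Walsh operator}
\[
(T_Rf)(z)=F(z-r_1,\ldots,z-r_n)
\]
is a unital stability preserver by Theorem~\ref{GWS}, and it belongs to
$\calA_n$. It is the differential operator with constant coefficients
determined by $T_Rx^n=R$, and its symbol is $R(z+w)$. The polynomial
$P\boxplus R=T_RP$ is the finite free additive convolution, which is symmetric
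in $P$ and $R$. Theorem~\ref{exp} gives
\begin{equation}\label{walsh}
P\sqsubseteq P\boxplus R.
\end{equation}
By Theorem~\ref{cons}, this contains Borcea's relation $P\preccurlyeq TP$ for
$T\in\calA'$ and Gribinski's inequality $\Disc(P\boxplus R)\ge\Disc P$. If all
$r_j$ are positive, the Schur--Szeg\H{o} composition with $R$ has symbol
$\prod_j(z+r_jw)$. In this case $\rho$ is the geometric mean of the $r_j$.

Walsh operators also preserve the order $\sqsubseteq$. This is the counterpart
of the isotonicity theorems in \cite{B2,BB4}. A related monotonicity property
of the extrema of derivatives on an interval is due to Bojanov and Rahman
\cite{BR}, and our proof uses interlacing in a similar way.

\begin{theorem}\label{iso}
If $P,Q,R\in\calH_n$ and $P\sqsubseteq Q$, then
$P\boxplus R\sqsubseteq Q\boxplus R$.
\end{theorem}

The following lemma is essentially due to Davis \cite{Da}. We include a proof
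for completeness.

\begin{lemma}\label{davis}
The map $v=(v_1,\ldots,v_{n-1})$ is a homeomorphism from the centered
polynomials in $\calH_n$ onto $[0,\infty)^{n-1}$. It restricts to a
diffeomorphism from those with simple zeros onto $(0,\infty)^{n-1}$.
\end{lemma}

\begin{proof}
The map is continuous. It is injective by Theorem~\ref{cons}(i), since
$\preccurlyeq$ is a partial order on $\calH_n$. It vanishes only at $x^n$, and
$v(P_\rho)=\rho^nv(P)$ for $\rho>0$, so it is proper.

All $v_k(P)$ are positive exactly when $P$ has simple zeros. In that case let
$\eta_1>\cdots>\eta_{n-1}$ be the critical points. Then
$v_k(P)=(-1)^kP(\eta_k)$, and the differential of $v$ at $P$ is
\begin{equation}\label{diff}
h\longmapsto\big((-1)^kh(\eta_k)\big)_{k=1}^{n-1},\qquad h\in\bR_{n-2}[x].
\end{equation}
This is invertible by Lagrange interpolation. So the image of $v$ meets
$(0,\infty)^{n-1}$ in a nonempty set that is both open and relatively closed.
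The image is closed, hence equal to $[0,\infty)^{n-1}$. Finally, a proper
continuous bijection between these spaces is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
Let $S\in\calH_n$ have simple zeros and critical points $\eta_k$. Call
$h\in\bR_{n-2}[x]$ \emph{expanding at $S$} if $(-1)^kh(\eta_k)\ge0$ for all
$k$. We have
\[
\frac{h(z)}{S'(z)}=\sum_{k=1}^{n-1}\frac{h(\eta_k)}{S''(\eta_k)}\,
\frac1{z-\eta_k},\qquad(-1)^kS''(\eta_k)<0.
\]
So $h$ is expanding at $S$ if and only if $\Im(h/S')\ge0$ on $\bH$. This in
turn means that $h-wS'$ is stable whenever $\Im w<0$. Now $T_R$ preserves
stability, commutes with $D$, and does not raise degrees. Also, $T_RS$ has
simple zeros by \eqref{walsh}. Hence if $h$ is expanding at $S$, then $T_Rh$ is
expanding at $T_RS$.

Since $T_R$ commutes with translations, we may assume that $P$ and $Q$ are
centered. By Lemma~\ref{davis} and continuity, we may also assume that they
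have simple zeros. The same lemma gives a smooth path $S_t$, $0\le t\le1$, from
$P$ to $Q$ with $v(S_t)=(1-t)v(P)+tv(Q)$. By \eqref{diff}, $\partial_tS_t$ is
expanding at $S_t$. Therefore $\partial_t(T_RS_t)$ is expanding at $T_RS_t$,
and each $v_k(T_RS_t)$ is nondecreasing in $t$.
\end{proof}

Theorem~\ref{iso} applies to both factors, so it solves two extremal problems.

\begin{corollary}
Let $P$ and $R$ range over $\calH_n$.
\begin{enumerate}
\item[(i)] Given $v_k(P)$ and $v_k(R)$, the value $v_k(P\boxplus R)$ is
smallest when all other critical values of $P$ and $R$ vanish. This means that
in each polynomial the $k$ largest zeros coincide, and so do the remaining
ones.
\item[(ii)] Given $\max_jv_j(P)$ and $\max_jv_j(R)$, all critical values of
$P\boxplus R$ are largest when $P$ and $R$ are rescaled Chebyshev polynomials.
\end{enumerate}
\end{corollary}

\section{Spectral order and Walsh operators}

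We can now answer Problem~\ref{pb2}. Operators in $\calA'$ are identified with
their restrictions to $\bC_n[x]$.

\begin{theorem}\label{Bn}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] $\calB_n=\{T_R\mid R\in\calH_n\text{ is centered}\}$.
\item[(ii)] $\calB_n=\calA'$ if and only if $n\le3$.
\item[(iii)] For $P\in\calH_n$, the equality
$\calB_nP=\{Q\in\calH_n\mid P\preccurlyeq Q\}$ holds if and only if $n=2$ or
all zeros of $P$ coincide.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $R$ is centered, then $T_R$ preserves the sum of the zeros. So
$T_R\in\calB_n$ by \eqref{walsh} and Theorem~\ref{cons}(i).

Conversely, let $T\in\calB_n$. For $P=\prod_j(x-x_j)$ let $g(x_1,\ldots,x_n)$
be the coefficient of $x^{n-2}$ in $TP-P$. This is a multiaffine polynomial.
The zeros $y_j$ of $TP$ have the same sum as the $x_j$, and
$P\preccurlyeq TP$, so
\[
-2g=\sum_jy_j^2-\sum_jx_j^2\ge0.
\]
A multiaffine polynomial that is bounded above on $\bR^n$ is constant. It
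follows that for real $a$ the polynomial $R_a(z)=T[(x-a)^n](z+a)$ is centered
and hyperbolic, and that the sum of the squares of its zeros does not depend on
$a$. The coefficients of $R_a$ are thus bounded polynomials in $a$, and so they
are constant. Hence $T[(x-a)^n](z)=R_0(z-a)$ for all $a$, which means that
$T=T_{R_0}$.

(ii) We have $\calA'\subseteq\calB_n$ by \cite{B1}. By (i), equality means that
every centered $R\in\calH_n$ has the form $\psi(D)x^n$ with $\psi$ as in
\eqref{LP}. For $n=2$ we have $x^2-c=e^{-cD^2/2}x^2$. For $n=3$ write
$R=x^3-3bx+2c$, where $c^2\le b^3$. The function
$\psi(x)=e^{-a^2x^2}(1-\alpha x)e^{\alpha x}$ gives
\[
\psi(D)x^3=x^3-3(2a^2+\alpha^2)x-2\alpha^3,
\]
so we may take $\alpha=-\sqrt[3]{c}$ and $a^2=(b-\alpha^2)/2\ge0$.

Let $n\ge4$. If $\psi=1+c_2x^2+c_3x^3+c_4x^4+\cdots$ has the form \eqref{LP},
then the coefficient of $x^4$ in $\log\psi$ is
$c_4-c_2^2/2=-\frac14\sum_k\alpha_k^4\le0$. Put $m=\lfloor n/2\rfloor$ and
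$R=(x^2-1)^mx^{n-2m}$. The equation $R=\psi(D)x^n$ forces
\[
c_2=-\frac m{n(n-1)},\qquad c_4=\frac{m(m-1)}{2n(n-1)(n-2)(n-3)}.
\]
The inequality $2c_4>c_2^2$ is equivalent to $(m-1)n(n-1)>m(n-2)(n-3)$. This
reduces to $2m-1>2m-3$ for $n=2m$, and to $2m+1>2m-1$ for $n=2m+1$. Hence
$T_R\notin\calA'$.

(iii) For $n=2$ both sets equal $\{P-c\mid c\ge0\}$. For $P=(x-a)^n$ both
consist of all polynomials in $\calH_n$ whose zeros have mean $a$.

Now let $n\ge3$, and suppose that $v_k(P)>0$ for some $k$. By (i) and
\eqref{walsh}, every $Q\in\calB_nP$ has $v_k(Q)>0$. Let $a$ be the mean of the
zeros of $P$, and put
\[
Q_\pm(x)=(x-a\mp M)^{n-1}\big(x-a\pm(n-1)M\big).
\]
For large $M$ we have $P\preccurlyeq Q_+$ and $P\preccurlyeq Q_-$. However,
$v_j(Q_+)=0$ for $j\le n-2$, and $v_j(Q_-)=0$ for $j\ge2$. Since $n\ge3$, at
least one of $Q_+$ and $Q_-$ lies outside $\calB_nP$.
\end{proof}

Thus classical majorization cannot be described by hyperbolicity preservers
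when $n\ge3$. The order that preservers do describe, in the sense of
Theorem~\ref{order}, is $\sqsubseteq$. On centered polynomials it agrees with
$\preccurlyeq$ for $n=2$ and is strictly stronger for $n\ge3$.

\section{Related topics and open problems}

\subsection{Orbits in a fixed degree}

Theorem~\ref{order} allows operators with values in $\calO(\bH)$. These are
limits of normalized polynomial preservers. Indeed, every holomorphic
$\vf:\bH\to\bH$ is a locally uniform limit of rational self-maps $N/M$ of
$\bH$, and $f\mapsto M^nf(N/M)$ is a polynomial-valued stability preserver. We
do not claim that a given $Q\sqsupseteq P$ can be reached without raising the
degree.

\begin{problem}
Describe the set $\{TP\mid T\in\calA_n,\ T1=1\}$ for $P\in\calH_n$.
\end{problem}

\subsection{Inequalities of second order}

Our results compare $P$ with one image $TP$. Leake and Ryder \cite{LR}
conjectured inequalities involving two Walsh operators, among them
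\[
\sigma_k(P\boxplus Q\boxplus R)+\sigma_k(P)\le
\sigma_k(P\boxplus Q)+\sigma_k(P\boxplus R),
\]
where $\sigma_k$ is the sum of the $k$ largest zeros. They proved the case
$k=1$. The present methods do not settle this conjecture.

\subsection{Entire functions}

Functions in the Laguerre--P\'olya class have comb representations like
\eqref{comb}, with infinitely many slits \cite{EY}. The order $\sqsubseteq$
involves no sums over all the zeros. It is therefore a natural candidate for
the infinite-dimensional theory asked for in \cite[\S4.3]{B1}. To extend
Theorem~\ref{main} to this setting, one would have to show that the maps $\vf$
attached to polynomial approximations do not escape to infinity.

\end{document}
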